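\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Purely Imaginary Quasinormal Modes of Kerr Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasinormal frequencies of a Kerr black hole that lie on the branch cut, the negative imaginary axis, for spin weights $0,\pm1,\pm2$. The axisymmetric ones are determined completely in terms of two finite tridiagonal matrices, and the black hole spins for which they exist form a countable dense set. For every azimuthal number $m\ne0$ there are infinitely many spins with a purely imaginary quasinormal mode that is not given by a confluent Heun polynomial. Thus the polynomial criterion of Cook and Zalutskiy is true for $m=0$ and false for every other $m$.

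\medskip\noindent
\emph{Mathematics Subject Classification:} 34M40; 33E10; 83C57.
\end{abstract}

\section{Introduction}

The Teukolsky equations \cite{T} for a Kerr black hole of mass $1$ and spin $a\in[0,1)$ are
\begin{gather}
\Delta^{-s}\big(\Delta^{s+1}R'\big)'+\Big(\frac{K^2-2is(r-1)K}{\Delta}+4is\omega r+s(s+1)-\Lambda\Big)R=0,\label{rad}\\
-\big((1-y^2)S'\big)'+\Big(\frac{m^2+s^2+2msy}{1-y^2}-a^2\omega^2y^2+2a\omega sy\Big)S=ES,\label{ang}
\end{gather}
where
\[
\Delta=r^2-2r+a^2,\qquad K=(r^2+a^2)\omega-am,\qquad \Lambda=E+a^2\omega^2-2am\omega .
\]
Here $s\in\{0,\pm1,\pm2\}$, $m\in\Z$, and $S$ must be bounded on $(-1,1)$. A frequency $\omega$ is quasinormal if \eqref{rad} has a solution that is regular at the future event horizon and outgoing at infinity; see Leaver \cite{L} and the survey \cite{BCS}. The outgoing solution is defined by analytic continuation from $\Im\omega>0$, and it has a branch cut along the negative imaginary axis. Resolvent definitions were given by Gajic and Warnick \cite{GW} and by Stucker \cite{St}; the latter includes the cut.

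Whether quasinormal frequencies lie on the cut has been debated since Leaver's computations. Maassen van den Brink \cite{M} settled the case of the algebraically special frequencies at $a=0$. Yang et al.\ \cite{Y} and Hod \cite{Hod} reported purely imaginary modes for a continuum of spins. Cook and Zalutskiy \cite{CZ1,CZ2} disputed this and asserted that every mode on the cut is given by a confluent Heun polynomial. Their reason is that Leaver's recursion has no minimal solution there. This shows that the continued fraction method breaks down, but it gives no information on the analytically continued problem. For $m=0$ they computed many polynomial modes and predicted infinitely many. For $m\ne0$ they found none. Chen, Jing, Cao and Wang \cite{CJCW}, on the other hand, have numerically followed frequencies with $m\neq0$ through the cut; see also Kubota and Motohashi \cite{KM}.

Sections~\ref{O} and \ref{A} contain what we need about \eqref{rad} and \eqref{ang}. In Section~\ref{P} we determine all purely imaginary frequencies when $am=0$. They have the form $-iN/4$ or $-iN\kappa$, where $N\in\N=\{1,2,\dots\}$ and $\kappa$ is the surface gravity, and the modes are indeed polynomial. In Section~\ref{D} we prove that the spins for which such modes exist form a countable dense subset of $[0,1)$. So there is no continuum, and yet the cut is not free of quasinormal frequencies on any interval of spins.

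Section~\ref{Lim} treats an equation that arises as $|\omega|\to\infty$ with $a$ of order $|\omega|^{-3/4}$. In Section~\ref{X} we use it to show that, for every $m$, infinitely many branches of quasinormal frequencies pass through the cut. For $m\ne0$ the modes on the cut obtained in this way are not polynomial. We do not attempt to list all purely imaginary frequencies with $am\ne0$.

Several ingredients are known. The two families of frequencies, and determinant conditions for polynomial solutions, are in \cite{CZ1,CZ2}. The symmetries in Lemmas~\ref{euler} and~\ref{real} are of the kind studied in \cite{KS,Ha,CT}. Splitting a tridiagonal matrix at a vanishing entry, and comparing eigenvalues by continuation to a parameter value where they are explicit, are techniques used for Lam\'e's equation by Volkmer \cite{V}. Section~\ref{X} extends the monodromy argument of Motl and Neitzke \cite{MN} for $a=0$ and supplies error control. To our knowledge, the proof of necessity in Theorem~\ref{class} and Theorems~\ref{count}, \ref{dense} and \ref{cross} are new.

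\section{Outgoing solutions}\label{O}

We use the parameters
\begin{equation}\label{par}
\tau=\sqrt{1-a^2},\quad \beta=4i\omega,\quad p=\beta\tau,\quad c=\frac{a\beta}4,\quad
\theta=\frac{\beta(1+\tau)}{2\tau}-\frac{iam}{\tau}.
\end{equation}
The cut is the ray $\beta>0$, and $\Lambda=E-c^2+2imc$. If $am=0$ then $\omega=-i\theta\kappa$ with $\kappa=\tau/(2+2\tau)$. The substitution
\[
r=1-\tau+2\tau x,\qquad R=\Delta^{-s}\exp\Big(-i\int\frac K\Delta\,dr\Big)f
\]
turns \eqref{rad} into the confluent Heun equation
\begin{equation}\label{H}
x(x-1)f''+\big[(1-\alpha_0)(x-1)+(1-\alpha_1)x-px(x-1)\big]f'+\big(p(\mu-1)x+q\big)f=0
\end{equation}
with
\begin{equation}\label{Hpar}
\alpha_0=s+\beta-\theta,\quad \alpha_1=s+\theta,\quad \mu=2s,\quad
q=\big(s-\tfrac12\big)(\beta-p)+s(s-1)-\Lambda .
\end{equation}
The exponents are $\{0,\alpha_0\}$ at $x=0$ and $\{0,\alpha_1\}$ at the event horizon $x=1$.

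Let $\Re p>0$. For arbitrary $\alpha_0,\alpha_1,\mu,q$, equation \eqref{H} has a unique solution with
\begin{equation}\label{out}
f(x)\sim e^{px}(-x)^{\alpha_0+\alpha_1-\mu-1}\qquad(x\to\infty)
\end{equation}
in closed subsectors of $|\arg(-px)|<\frac32\pi$; see \cite[Chapter~7]{O}. We call it, and its nonzero multiples, \emph{outgoing}. All other nontrivial solutions behave like $x^{\mu-1}$ in $|\arg(-px)|<\frac12\pi$. We say that \eqref{H} is \emph{resonant} if the outgoing solution, continued from the negative real axis through the upper half-plane, is analytic at $x=1$.

For $\Re\beta>0$ we call $\omega$ \emph{quasinormal} if \eqref{H}, \eqref{Hpar} is resonant for some eigenvalue $E$ of \eqref{ang}. For $\Re\omega>0$ this is the usual definition, and for $\Re\omega\le0$ it is its analytic continuation to and through the cut. The other side of the cut is obtained from the symmetry $(\omega,m)\mapsto(-\bar\omega,-m)$.

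Analyticity at $x=1$ means that the mode is smooth across the future horizon. If $\theta\in\Z$ all solutions may be analytic there. Such cases are called miraculous in \cite{M,CZ1} and are not counted as modes in those papers. The conventions agree when $\theta\notin\Z$, and Theorems~\ref{dense} and \ref{cross}(b),\,(c) produce modes with $\theta\notin\Z$.

A mode is \emph{polynomial} if, for one of the spin weights $\pm s$, the outgoing solution is $e^{px}x^\gamma$ times a polynomial, with $\gamma\in\{0,\alpha_0\}$. By \eqref{out} the degree is $\beta-1-\gamma$. Hence
\begin{equation}\label{nec}
\text{a polynomial mode has $\beta\in\Z$ or $\theta\in\Z$.}
\end{equation}

\begin{Lemma}\label{euler}
Let $\Re p>0$. Each of the following replacements of $(\alpha_0,\alpha_1,\mu,q)$ gives an equation that is resonant if and only if \eqref{H} is:
\begin{enumerate}
\item[(a)] $\big(-\alpha_0,\ \alpha_1,\ \mu-\alpha_0,\ q+\alpha_0(1-\alpha_1+p)\big)$;
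\item[(b)] $\big(\alpha_0-\mu,\ \alpha_1-\mu,\ -\mu,\ q+\mu(\mu+1-\alpha_0-\alpha_1+p)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This is the equation for $x^{-\alpha_0}f$.

(b) Choose $\zeta$ with $\Im\zeta>0$ and $\Re(p\zeta)<0$. Consider analytic functions on the upper half-plane that decay exponentially along the rays $x+t\zeta$, locally uniformly in $x$. On them the Weyl derivatives
\[
D^\sigma f(x)=\frac{(-\zeta)^{-\sigma}}{\Gamma(-\sigma)}\int_0^\infty t^{-\sigma-1}f(x+t\zeta)\,dt\quad(\Re\sigma<0),\qquad D^{\sigma+1}f=(D^\sigma f)',
\]
form a group, and $D^\sigma(xf)=xD^\sigma f+\sigma D^{\sigma-1}f$. The integral shows that $D^\sigma$ preserves analyticity at $x=1$. Write \eqref{H} as $Af''+Bf'+Cf=0$, let $f$ be outgoing, and put $g=D^\mu f$. Then
\[
Ag''+(B+\mu A')g'+\big(C+\mu B'+\mu(\mu-1)\big)g+\mu\big(C'+\tfrac12(\mu-1)B''\big)D^{-1}g=0 .
\]
The last coefficient vanishes, and what remains is \eqref{H} with the parameters in (b). Since $g$ is nonzero and decays exponentially, it is outgoing. Finally $f=D^{-\mu}g$.
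\end{proof}

Applied to \eqref{Hpar}, part (b) changes $s$ to $-s$ and leaves $\Lambda$ fixed. Equation \eqref{ang} is invariant under $(s,y)\mapsto(-s,-y)$. We therefore assume from now on that $s\in\{0,1,2\}$.

\section{Angular eigenvalues}\label{A}

Since $a\omega=-ic$, the last two terms of the potential in \eqref{ang} are $c^2y^2-2icsy$. So the problem is not self-adjoint on the cut if $as\ne0$. For $m=0$ we compare it with
\begin{equation}\label{ang2}
-\big((1-y^2)S'\big)'+\Big(\frac{2s^2}{1+y}+c^2y^2\Big)S=ES .
\end{equation}

\begin{Lemma}\label{real}
For $m=0$ the problems \eqref{ang} and \eqref{ang2} have the same eigenvalues.
\end{Lemma}

\begin{proof}
Both potentials have the form
\[
\frac{(2s-\sigma)^2}{2(1+y)}+\frac{\sigma^2}{2(1-y)}+c^2y^2-2ic\sigma y,
\]
with $\sigma=s$ and $\sigma=0$, respectively. The solution bounded at $y=-1$ is
\[
S=e^{-icy}(1+y)^{s-\sigma/2}(1-y)^{\sigma/2}\sum_{n\ge0}b_n(1+y)^n,
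\]
where $b_{-1}=0$ and
\begin{multline*}
2(n+1)(n+1+2s-\sigma)b_{n+1}+2ic(n+s+\sigma)b_{n-1}\\
=\big[(n+s)(n+s+1)+c^2+2ic(2n+1+2s)-E\big]b_n .
\end{multline*}
The number $E$ is an eigenvalue if and only if the series is entire. If $b_n$ solves the recursion for $\sigma=s$, then $b_n(n+s)!/(n+2s)!$ solves it for $\sigma=0$. The two series have the same radius of convergence.
\end{proof}

For $m=0$ and real $c$ the eigenvalues are therefore real. We denote them by $E_s(c)<E_{s+1}(c)<\cdots$. They are analytic functions of $c^2$, and $E_\ell(0)=\ell(\ell+1)$. To describe them for large $c$ we put
\[
I(e)=\frac1\pi\int_{-\sqrt e}^{\sqrt e}\Big(\frac{e-y^2}{1-y^2}\Big)^{1/2}dy .
\]
This is an increasing analytic map of $(0,1)$ onto $(0,2/\pi)$.

\begin{Lemma}\label{asy}
\begin{enumerate}
\item[(a)] Let $c\to+\infty$, with $\ell/c$ in a compact subset of $(0,2/\pi)$. Then, uniformly,
\[
c\,I\big(E_\ell(c)/c^2\big)=\ell-s+\tfrac12+o(1).
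\]
\item[(b)] Fix $m\in\Z$ and an integer $L\ge0$. For large $\Re c$ and $|\Im c|<1/\Re c$, problem \eqref{ang} has an eigenvalue $E(c)=(2L+1)c+o(c)$ that is analytic in $c$. For $m=0$ and real $c$ it is $E_{s+L}(c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $H=-\frac d{dy}(1-y^2)\frac d{dy}+U+\gamma^2y^2$ with $\gamma\to+\infty$. Here $U\ge0$ is the first term of the potential in \eqref{ang} or \eqref{ang2}. Apply Dirichlet--Neumann bracketing at $y=\pm y_0$, where $0<y_0<1$. The outer intervals have no spectrum below $\gamma^2y_0^2$. On the inner interval, the Liouville transformation with $y=\sin t$ gives $-d^2/dt^2+\gamma^2\sin^2t$ plus a bounded potential. For this single well, with either boundary condition, the $L$th eigenvalue is $(2L+1)\gamma+o(\gamma)$ for fixed $L$. At eigenvalues $E$ with $E/\gamma^2$ in a compact subset of $(0,y_0^2)$, the Bohr--Sommerfeld rule $\gamma I(E/\gamma^2)=L+\frac12+o(1)$ holds; see \cite[Chapter~13]{O}. Taking $y_0$ close to $1$ proves (a).

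For (b) take $\gamma=\Re c$. The operator in \eqref{ang} is $H+B$ with $B=(c^2-\gamma^2)y^2-2icsy$. Since $c^2-\gamma^2$ is bounded and $\gamma^2y^2\le H$, we have $\|BS\|\le C\|(H+1)^{1/2}S\|$. For any fixed $\rho\in(0,1)$ it follows that $\|B(H-E)^{-1}\|=O(\gamma^{-1/2})$ on the circle $|E-(2L+1)\gamma|=\rho\gamma$. Thus $H+B$, like $H$, has exactly one eigenvalue inside this circle. It is algebraically simple, hence analytic in $c$.
\end{proof}

\section{Axisymmetric modes}\label{P}

Substituting $f=\sum_{n\ge0} f_n(x-1)^n$ and $f=e^{px}\sum_{n\ge0} g_n(x-1)^n$ in \eqref{H} gives
\begin{gather}
(n+1)(n+1-\alpha_1)f_{n+1}+e_nf_n-p(n-\mu)f_{n-1}=0,\label{rec1}\\
(n+1)(n+1-\alpha_1)g_{n+1}+\big(e_n+p(2n+1-\alpha_1)\big)g_n+p(n+\mu-\alpha_0-\alpha_1)g_{n-1}=0,\label{rec2}
\end{gather}
where $e_n=n(n+1-\alpha_0-\alpha_1-p)+p(\mu-1)+q$. For the parameters \eqref{Hpar} we have $\alpha_0+\alpha_1-\mu=\beta$ and
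\[
e_n=j(j+1)-(\beta+p)\big(j+\tfrac12\big)-\Lambda,\qquad j=n-s .
\]
In this section $am=0$ and $\beta>0$. Then $\theta\ge\beta$, and $\Lambda$ is real by Lemma~\ref{real} or because $c=0$. The recursions split in two cases.

If $\beta=N\in\N$, the last coefficient in \eqref{rec2} vanishes at $n=N$. There is a polynomial solution of degree less than $N$ if and only if $\Lambda$ is an eigenvalue of the symmetric tridiagonal matrix $J_N(\tau)$ with diagonal and off-diagonal entries
\begin{align*}
A_n&=(n-s)(n-s+1)-N\big(n-s+\tfrac12\big)+N\tau\big(n+\tfrac12\big)-\tfrac12N^2(1+\tau),&&0\le n<N,\\
B_n&=\Big[Nn(N-n)\big(\tfrac12N(1+\tau)+\tau(s-n)\big)\Big]^{1/2}>0,&&1\le n<N.
\end{align*}

If $\theta=N\in\N$, the first coefficient in \eqref{rec1} vanishes at $n=N+s-1$. All solutions are analytic at $x=1$ if and only if $\Lambda$ is an eigenvalue of the tridiagonal matrix $T_N(\tau)$ with rows $-s\le j<N$ and entries
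\[
T_{jj}=j(j+1)-N\tau(2j+1),\qquad T_{j-1,j}=(j+s)(j-N),\qquad T_{j,j-1}=-\frac{2N\tau^2}{1+\tau}(j-s).
\]
Since $T_{s,s-1}=0$, this matrix is block triangular. We write $T_N'$ for the block with $j<s$ and $T_N''$ for the block with $j\ge s$; either may be empty. In $T_N''$ the products $T_{j-1,j}T_{j,j-1}$ are positive, so its eigenvalues are real and simple.

\begin{Theorem}\label{class}
Let $am=0$ and $\beta>0$, and let $E$ be an eigenvalue of \eqref{ang}. Then $\omega=-i\beta/4$ is quasinormal with this eigenvalue if and only if, for some $N\in\N$,
\begin{enumerate}
\item[(a)] $\omega=-iN/4$ and $E-c^2$ is an eigenvalue of $J_N(\tau)$; or
\item[(b)] $\omega=-iN\kappa$ and $E-c^2$ is an eigenvalue of $T_N(\tau)$.
\end{enumerate}
All these modes are polynomial.
\end{Theorem}

\begin{proof}
In case (a) the outgoing solution is $e^{px}$ times a polynomial. In case (b) all solutions are analytic at $x=1$. So both conditions are sufficient.

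Conversely, let \eqref{H} be resonant. If all solutions are analytic at $x=1$, then $\alpha_1\in\N$, hence $\theta\in\N$, and (b) holds. Suppose instead that the solutions analytic at $x=1$ form a one-dimensional space. The equation is real, so the solution \eqref{out} is real for $x<0$. Its continuations to $(0,1)$ through the upper and lower half-planes are complex conjugates. Both are therefore analytic at $x=1$, and so they are proportional. This says that $f$ is an eigenvector of the monodromy around $x=0$. Hence $f=x^\gamma g$, where $\gamma\in\{0,\alpha_0\}$ and $g$ is entire. As \eqref{out} holds for $|\arg(-x)|\le\pi$, Liouville's theorem shows that $e^{-px}g$ is a polynomial of degree $\beta-1-\gamma$.

If $\gamma=0$ we obtain (a). If $\gamma=\alpha_0$ the degree is $\theta-s-1$. Then $\alpha_1\in\N$, and $f$ vanishes at $x=1$ to an order less than $\alpha_1$. The solution with exponent $\alpha_1$ is then a second analytic solution, contrary to our assumption.

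For the last statement consider the equation with spin weight $-s$. If its analytic solutions at $x=1$ form a one-dimensional space, the argument above shows that the mode is polynomial. Otherwise $\alpha_1=\theta-s\in\N$. After the replacement in Lemma~\ref{euler}(a), the last coefficient in \eqref{rec2} is $p(n-\theta-s)$. The solution space of this recursion is two-dimensional, so it contains a nontrivial solution with $g_{\theta+s}=0$. This solution terminates.
\end{proof}

For $a=0$ the conditions can be solved. The frequencies that remain are the algebraically special ones analysed in \cite{M}. Put $N_\ell=\frac13(\ell-1)\ell(\ell+1)(\ell+2)$.

\begin{Theorem}\label{schw}
Let $a=0$ and $E=\ell(\ell+1)$, $\ell\ge\max(s,|m|)$. For $s=0,1$ no quasinormal frequency lies on the cut. For $s=2$ the only one is $-iN_\ell/4$.
\end{Theorem}

\begin{proof}
Here $\tau=1$ and $\theta=\beta$. In case (a) of Theorem~\ref{class} the polynomial has degree less than $\alpha_1=N+s$, so (b) holds as well. The symmetrized off-diagonal entries of $T_N''(1)$ are
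\[
\big(N(N-j)(j^2-s^2)\big)^{1/2}\le j\big(N-\tfrac12j\big).
\]
By Gershgorin's theorem its eigenvalues are at most
\begin{equation}\label{neg}
j(j+1)-N(2j+1)+j\big(N-\tfrac12j\big)+(j+1)\big(N-\tfrac12(j+1)\big)=-\tfrac12 .
\end{equation}
For $s=1$ the characteristic polynomial of $T_N'(1)$ is $\Lambda^2$. For $s=2$ it is $(\Lambda-3)(\Lambda^2-2\Lambda+3)$ if $N=1$, and
\begin{equation}\label{TS}
\Lambda^2(\Lambda-2)^2-9N^2
\end{equation}
if $N\ge2$. Now set $\Lambda=\ell(\ell+1)$.
\end{proof}

\section{Spins with axisymmetric modes on the cut}\label{D}

Let $m=0$ and write $\Lambda_\ell=E_\ell(c)-c^2$. In cases (a) and (b) of Theorem~\ref{class} we have, respectively,
\[
c^2=\frac{N^2(1-\tau^2)}{16},\qquad c^2=\frac{N^2\tau^2(1-\tau)}{4(1+\tau)} .
\]

\begin{Theorem}\label{count}
Let $m=0$, $N\in\N$, $\ell\ge s$ and $E=E_\ell(c)$.
\begin{enumerate}
\item[(a)] Each of the two conditions in Theorem~\ref{class} holds for only finitely many $a\in[0,1)$.
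\item[(b)] The frequency $-iN\kappa$ is quasinormal for at least $N-\ell-1$ spins $a\in(0,1)$.
\item[(c)] If $s=2$ and $N>N_\ell$, there is $a\in(0,1)$ for which $-iN\kappa$ is quasinormal and $\Lambda_\ell$ is an eigenvalue of $T_N'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
First let $\theta=N$. Then $\Lambda_\ell$ is analytic for $\tau\in[0,1]$ and equals $\ell(\ell+1)$ at both endpoints. At $\tau=0$ the matrix $T_N$ is triangular with diagonal entries $j(j+1)$. So $\det(\Lambda_\ell-T_N')$ is positive at $\tau=0$, while $\det(\Lambda_\ell-T_N'')$ is nonzero at $\tau=1$ by \eqref{neg}. Both determinants therefore have finitely many zeros in $[0,1]$.

For $\ell<j<N$, the eigenvalue of $T_N''$ that starts at $j(j+1)$ is above $\Lambda_\ell$ at $\tau=0$ and below it at $\tau=1$. These eigenvalues are simple, so they meet $\Lambda_\ell$ at distinct values of $\tau$. This proves (b). In (c), $\det(\Lambda_\ell-T_N')$ is negative at $\tau=1$ by \eqref{TS}, so it has a zero in $(0,1)$.

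Now let $\beta=N$. The determinant $\det(\Lambda_\ell-J_N)$ is a polynomial in $\tau$ and $\Lambda_\ell$. Hence it is analytic in $\tau$ near $[0,1]\cup i[0,\infty)$. As $\tau\to i\infty$, Lemma~\ref{asy}(b) gives $\Lambda_\ell\sim N^2\tau^2/16$, whereas $A_n$ and $B_n^2$ are $O(|\tau|)$. So the determinant does not vanish identically. This completes the proof of (a).
\end{proof}

The modes in (c) are those called anomalous in \cite{CZ1}. By (a), only countably many spins admit an axisymmetric mode on the cut. We now show that these spins are dense, even if we discard all modes with $\theta\in\Z$.

\begin{Theorem}\label{dense}
Let $m=0$. Given a nonempty open subinterval of $(0,1)$, for every sufficiently large $N$ it contains a spin $a$ such that $\omega=-iN/4$ is quasinormal and $\theta\notin\Z$.
\end{Theorem}

\begin{proof}
Let $\beta=N$, so that $c=Na/4$. Let $\Lambda^*_N(\tau)$ be the largest eigenvalue of $J_N(\tau)$. It is simple, hence analytic in $\tau$. For $\xi\in[-1,1]$ put
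\[
X=\tfrac12(1-\xi^2)^{1/2},\qquad Y=\big(\tfrac12(1+\tau\xi)\big)^{1/2},\qquad h(\tau)=\min_\xi\,(Y-X).
\]
We have $Y^2-X^2=\frac14(1+2\tau\xi+\xi^2)\ge\frac14a^2$, and so
\[
\partial_\xi^2(Y-X)=\tfrac1{16}\big(X^{-3}-\tau^2Y^{-3}\big)>0 .
\]
Also $\partial_\xi(Y-X)\to\pm\infty$ as $\xi\to\pm1$. The minimum is thus interior, unique and nondegenerate, and $h$ is analytic on $(0,1)$. Taking $\xi=-\tau$ gives
\begin{equation}\label{hb}
0<h(\tau)\le\tfrac12\big(\sqrt2-1\big)a<\tfrac14a .
\end{equation}

With $\xi=1-2n/N$ we have
\[
N^{-2}A_n=-X^2-Y^2+O(N^{-1}),\qquad N^{-2}B_n=X\big(Y^2+\tau s/N\big)^{1/2}.
\]
It follows that $N^{-2}\Lambda_N^*\to-h^2$. The upper bound comes from Gershgorin's theorem. The lower bound comes from a test vector with $\lfloor\sqrt N\rfloor$ equal consecutive entries placed at the minimum point.

On a compact subinterval of $(0,1)$, the second $\tau$-derivative of $N^{-2}J_N$ is bounded in norm, uniformly in $N$. By the variational principle $N^{-2}\Lambda_N^*+C\tau^2$ is convex there, with $C$ independent of $N$. Therefore the first derivatives converge as well, locally uniformly. By \eqref{hb},
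\[
\Phi_N(\tau):=\frac a4\,I\Big(1+\frac{\Lambda_N^*}{c^2}\Big)\longrightarrow\Phi(\tau):=\frac a4\,I\Big(1-\frac{16h^2}{a^2}\Big)\qquad\text{in }C^1_{\rm loc}(0,1).
\]
The function $\Phi$ is analytic, positive and bounded, and it tends to $0$ as $\tau\to1$. So it is not of the form $C_1+C_2/\tau$, that is, $\tau^2\Phi'$ is not constant. We can therefore choose $\tau_0$, corresponding to a spin in the given interval, such that
\begin{equation}\label{gen}
\Phi'(\tau_0)\ne0,\qquad \frac1{2\tau_0^2\,\Phi'(\tau_0)}\notin\Z .
\end{equation}

Let $\ell=\lfloor N\Phi_N(\tau_0)\rfloor$ and $k\in\{\ell,\ell+1\}$. The equation $\Lambda_N^*=\Lambda_k$ is equivalent to $N\Phi_N(\tau)=cI(E_k(c)/c^2)$. For $|\tau-\tau_0|\le C/N$, Lemma~\ref{asy}(a) puts it in the form
\[
N\Phi_N(\tau_0)+N(\tau-\tau_0)\Phi'(\tau_0)=k-s+\tfrac12+o(1).
\]
If $C$ is fixed large enough, the intermediate value theorem gives a solution $\tau_k$ for all large $N$. Moreover $N(\tau_{\ell+1}-\tau_\ell)\to1/\Phi'(\tau_0)$. By Theorem~\ref{class}(a), $-iN/4$ is quasinormal at both $\tau_\ell$ and $\tau_{\ell+1}$. The difference of the two values of $\theta=N(1+\tau)/(2\tau)$ tends to $-1/(2\tau_0^2\Phi'(\tau_0))$. By \eqref{gen}, they are not both integers when $N$ is large.
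\end{proof}

\section{A limiting equation}\label{Lim}

On the Riemann surface of $\log z$ consider
\begin{equation}\label{lim}
v''=\Big(z^2+\frac{s^2-\frac14}{z^2}-\frac\varepsilon z\Big)v .
\end{equation}
As in Sibuya \cite{Si}, we use one subdominant solution for each sector. For $k\in\Z$ let $v_k$ be the solution with
\[
v_k\sim z^{-1/2}\exp\big(-\tfrac12(-1)^kz^2\big),\qquad\big|\arg z-\pi+\tfrac12k\pi\big|<\tfrac34\pi .
\]
The Wronskians $W_{jk}=W(v_j,v_k)=v_jv_k'-v_j'v_k$ are entire in $\varepsilon$, and $W_{k,k+1}=2(-1)^k$. We define the cross ratio
\begin{equation}\label{G}
G(\varepsilon)=\frac{W_{03}W_{12}}{W_{01}W_{32}}=1-\frac{W_{02}W_{13}}{W_{01}W_{23}} ,
\end{equation}
where the second equality is Pl\"ucker's identity. Let $0<\lambda_0<\lambda_1<\cdots$ be the eigenvalues of the Sturm--Liouville problem
\begin{equation}\label{SL}
-(tu')'+\Big(t^3+\frac{s^2}t\Big)u=\lambda u,\qquad u\text{ bounded on }(0,\infty).
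\end{equation}

\begin{Lemma}\label{triple}
At each point $\varepsilon=-\lambda_j$ we have $W_{02}\ne0$, the function $G-1$ has a simple zero, and the restriction of $|G|^2-1$ to the real axis has a zero of order three.
\end{Lemma}

\begin{proof}
Let $\varphi=z^{s+1/2}(1+O(z))$ be the Frobenius solution, and put $d_k=W(\varphi,v_k)$. The exponents at $0$ are $\frac12\pm s$, so every solution satisfies
\[
-v(e^{2\pi i}z)=v(z)+P(\varepsilon)\,W(\varphi,v)\,\varphi(z).
\]
Here $P$ is proportional to the coefficient of the logarithmic term. The recursion for the smaller exponent is $n(n-2s)b_n=-\varepsilon b_{n-1}+b_{n-4}$. It shows that $P$ is a nonzero constant times $1$, $\varepsilon^2$, $\varepsilon^4-36$ for $s=0,1,2$, respectively.

Since $-v_k(e^{2\pi i}z)=v_{k+4}(z)$, we obtain $W_{04}=-Pd_0^2$ and $W_{03}=2-Pd_{-1}d_0$. Thus
\begin{equation}\label{G2}
G=1-\tfrac12Pd_{-1}d_0,\qquad W_{02}W_{13}=2Pd_{-1}d_0 .
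\end{equation}
For real $\varepsilon$, complex conjugation exchanges $v_k$ and $v_{4-k}$. Using Pl\"ucker's identity again,
\begin{equation}\label{G3}
|G|^2-1=\frac{W_{03}W_{14}}{W_{01}W_{34}}-1=\frac{W_{04}W_{13}}{W_{01}W_{34}}=\tfrac14Pd_0^2\,W_{13}.
\end{equation}

The substitution $z=e^{i\pi}t$, $v=t^{1/2}u$ turns \eqref{lim} into \eqref{SL} with $\lambda=-\varepsilon$. So $d_0$ is a characteristic function of \eqref{SL}, and it has a simple zero at $-\lambda_j$. At this point $\varphi$ is a multiple of $v_0$, whence $d_{-1}\ne0$. Also $P\ne0$ there, because $\lambda_j>0$ and, for $s=2$, $\lambda_j\ge\min(t^3+4/t)>4$.

On the positive axis $u=z^{-1/2}\varphi$ satisfies $(zu')'=(z^3+s^2/z+\lambda_j)u$, so it is positive and increasing. Hence $\varphi$ is not a multiple of $v_2$, which means $W_{02}\ne0$. By \eqref{G2}, both $G-1$ and $W_{13}$ have simple zeros. Now \eqref{G3} gives the last assertion.
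\end{proof}

\section{Frequencies that cross the cut}\label{X}

Now let $m$ be arbitrary. We apply Lemma~\ref{euler}(a) and then (b) to \eqref{Hpar}. The resulting parameters are
\[
\big(-2s,\ \beta,\ \beta-\theta-s,\ q+2s(1-\beta+p)\big).
\]
For a solution $f$ of the new equation, $w=x^{s+1/2}(1-x)^{(1-\beta)/2}e^{-px/2}f$ satisfies
\begin{equation}\label{V}
w''=Vw,\qquad V=\frac{\beta^2x^2-1}{4(x-1)^2}+\frac{s^2-\frac14}{x^2}+\frac{\Lambda+\frac12-s^2}{x(x-1)}-4c^2-\frac\eta{x-1},
\end{equation}
with $\eta=4imc$. This is Hatsuda's form \cite{Ha} of the radial equation.

For the moment we regard $\beta$, $c$, $\eta$ and $\varepsilon=\Lambda\sqrt{2/N}$ as independent complex parameters in the range
\begin{equation}\label{range}
|\beta-N|\le\tfrac12,\qquad|c|^2\le C\sqrt N,\qquad|\eta|\le\sqrt N,\qquad|\varepsilon|\le C .
\end{equation}
Here $C$ is fixed and $N\in\N$ is large. Let $w_0$, $w_1$, $w_3$ be nontrivial solutions that decay along the rays $\arg x=\pi$, $\frac\pi3$, $-\frac\pi3$, respectively. Let $w_2$ be the solution on $(0,1)$ with exponent $\frac12(1+\beta)$ at $x=1$. We compare them in the sector $0<|x|<1$, $-\frac\pi3\le\arg x\le\pi$. Write $\mathcal W_{jk}=W(w_j,w_k)$ and
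\[
G_N=\frac{\mathcal W_{03}\mathcal W_{12}}{\mathcal W_{01}\mathcal W_{32}} .
\]
This ratio does not depend on the normalization of the $w_k$.

\begin{Lemma}\label{conv}
For large $N$ the following statements hold in the range \eqref{range}.
\begin{enumerate}
\item[(a)] $G_N$ is analytic in the parameters, and $G_N-G(\varepsilon)\to0$ uniformly. If $\varepsilon$ is confined to a compact set on which $W_{02}\neq0$, then $\mathcal W_{02}\ne0$.
\item[(b)] The function $(1-x)^{(\beta-1)/2}w_0$ is analytic at $x=1$ if and only if $e^{-2\pi i\beta}=G_N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take any sequence of parameters with $N\to\infty$ along which $\varepsilon$ converges. In the variable $z=x\sqrt{N/2}$, the coefficient of \eqref{V} converges to that of \eqref{lim}, locally uniformly for $z\ne0$. It suffices to show that a subsequence of $w_k$, suitably normalized, converges to a nonzero multiple of $v_k$.

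Let $x=te^{i\vartheta}$ be the ray or segment used to define $w_k$, and let dots denote $t$-derivatives. Then $\ddot w=Uw$ with $U=e^{2i\vartheta}V$. Put
\[
\psi=\pm\frac{e^{i\vartheta}\beta x}{2(x-1)},
\]
with the upper sign for $\vartheta=\pm\frac\pi3$ and the lower sign for $\vartheta=0,\pi$. Then $|\arg(\psi/\beta)|\le\frac\pi3$, so $\Re\psi\ge\frac13|\psi|$ for large $N$. For $|z|\ge Z\ge1$, \eqref{V} and \eqref{range} give
\[
\big(|\dot\psi|+|U-\psi^2|\big)\,|\psi|^{-2}=O\big(Z^{-2}+N^{-3/2}\big).
\]
Fix $Z$ so that the left side is at most $\frac16$ for large $N$. For $w=w_k$ we then have
\[
\frac d{dt}\Re\big(\bar\psi\bar w\dot w\big)\ge\tfrac13|\psi||\dot w|^2+\tfrac16|\psi|^3|w|^2-\tfrac16|\psi|^2|w||\dot w|\ge\tfrac1{12}|\psi|^3|w|^2 .
\]
At the far end of the path $\bar\psi\bar w\dot w$ tends to $0$: it decays exponentially on the rays and is $O(|1-x|^{\Re\beta-1})$ on the segment. Therefore
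\begin{equation}\label{en}
\int_{|z|\ge Z}|\psi|^3|w|^2\,dt\le12\,|\psi w\dot w|\,\Big|_{|z|=Z}.
\end{equation}
Normalize $(w,dw/dz)$ to be a unit vector at $|z|=Z$. A subsequence converges locally uniformly to a nontrivial solution $v$ of \eqref{lim}. Since $|\psi|\sqrt{2/N}\to|z|$, \eqref{en} and Fatou's lemma give $\int_Z^\infty|z|^3|v|^2\,d|z|<\infty$ along $\arg z=\vartheta$. This ray lies inside the sector in which $v_k$ is subdominant. Hence $v$ is a multiple of $v_k$.

In particular $\mathcal W_{01}\mathcal W_{12}\mathcal W_{32}\ne0$ for large $N$. As the $w_k$ can be chosen analytic in the parameters, (a) follows.

(b) Let $\mathcal M$ denote continuation once clockwise around $x=1$, multiplied by $e^{\pi i(1-\beta)}$. Since $\Re\beta>0$, the function in question is analytic at $x=1$ if and only if $\mathcal Mw_0=w_0$. We have $\mathcal Mw_2=e^{-2\pi i\beta}w_2$ and $\det\mathcal M=e^{-2\pi i\beta}$. Hence $\mathcal Mw=w+\chi(w)w_2$ for a linear form $\chi$.

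Up to factors, $w_1$ and $w_3$ are the continuations, above and below $x=1$, of the solution that decays as $x\to+\infty$. So we may take $w_3=\mathcal Mw_1$. Then $\mathcal W_{32}=\mathcal W_{12}$ and $\mathcal W_{03}=\mathcal W_{01}+\chi(w_1)\mathcal W_{02}$. Applying $\chi$ to the identity $\mathcal W_{12}w_0=\mathcal W_{02}w_1-\mathcal W_{01}w_2$ gives
\[
\mathcal W_{12}\,\chi(w_0)=\mathcal W_{03}-e^{-2\pi i\beta}\mathcal W_{01}=\mathcal W_{01}\big(G_N-e^{-2\pi i\beta}\big).\qedhere
\]
\end{proof}

\begin{Theorem}\label{cross}
Fix $m\in\Z$, an angular eigenvalue $E(c)$ as in Lemma~\ref{asy}(b), and an eigenvalue $\lambda$ of \eqref{SL}. For every sufficiently large $N$ there is a continuous branch $\omega(a)$ of quasinormal frequencies, defined on a compact interval of spins, with the following properties.
\begin{enumerate}
\item[(a)] $\Re\omega$ has opposite signs at the two endpoints. If $a_N$ is any point of the interval with $\Re\omega(a_N)=0$, then, as $N\to\infty$,
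\[
a_N\sim2^{7/4}\lambda^{1/2}N^{-3/4},\qquad\omega(a_N)=-\frac{iN}4+o(1).
\]
\item[(b)] If $m\ne0$, then neither $\beta$ nor $\theta$ is an integer at $a_N$. In particular the mode is not polynomial.
\item[(c)] If $m=0$, then $a_N$ can be chosen so that $\omega(a_N)=-iN/4$ and $\theta\notin\Z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{triple} we can choose $\rho\in(0,\lambda/2)$ with the following properties. On the disk $|\varepsilon+\lambda|\le2\rho$ we have $|G-1|<\frac14$ and $W_{02}\ne0$, and $G=1$ only at the center. On its real diameter, $|G|-1$ vanishes only at the center and changes sign there. Let $a$ range over the interval defined by
\[
\frac{a^2N^2}{16}=t\sqrt{N/2},\qquad|t-\lambda|\le\rho .
\]

(a) For $|\beta-N|\le\frac12$ give the parameters their actual values $c=a\beta/4$, $\eta=4imc$ and $\Lambda=E(c)-c^2+2imc$. Then $\Re c$ is of exact order $N^{1/4}$ and $\Im c=O(N^{-3/4})$. So Lemma~\ref{asy}(b) applies, \eqref{range} holds, and $\varepsilon=-t+o(1)$. By Lemma~\ref{conv}(a), $G_N=G(-t)+o(1)$ uniformly in $\beta$ and $t$.

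By Lemmas~\ref{euler} and \ref{conv}(b), every solution of
\begin{equation}\label{fix}
\beta-N=\frac i{2\pi}\operatorname{Log}G_N
\end{equation}
gives a quasinormal frequency. The right side is analytic in $\beta$ and has modulus less than $\frac14$. By Rouch\'e's theorem there is exactly one solution $\beta(a)$ with $|\beta-N|<\frac12$, and it is continuous in $a$. Put $\omega(a)=-i\beta(a)/4$. Then
\[
8\pi\Re\omega(a)=\log|G(-t)|+o(1).
\]
This has opposite signs at $t=\lambda\pm\rho$. Where it vanishes we must have $t\to\lambda$. Then $G_N\to1$ and $\beta-N\to0$, which proves (a).

(b) Set $\beta=N$, keep $c$ real and fixed, and let $\eta$ and $\varepsilon$ vary freely again. By Lemma~\ref{conv}(a) and Rouch\'e's theorem, for each $|\eta|\le\sqrt N$ the function $G_N-1$ has exactly one zero $\varepsilon=e_N(c,\eta)$ in $|\varepsilon+\lambda|<2\rho$. This zero is continuous in $c$ and analytic in $\eta$, and it tends to $-\lambda$ uniformly.

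Since $\mathcal W_{02}\ne0$, Pl\"ucker's identity shows that $e_N$ is the only zero of $\mathcal W_{13}$ in the disk. For $\eta=0$, complex conjugation exchanges $w_1$ and $w_3$ and replaces $\varepsilon$ by $\bar\varepsilon$. Hence $e_N(c,0)$ is real. Cauchy's estimate for $e_N+\lambda$ on $|\eta|\le\sqrt N$ now gives
\[
\Im e_N(c,\eta)=o\big(|\eta|/\sqrt N\big)\qquad\text{for }|\eta|\le\tfrac12\sqrt N .
\]

Suppose that $\beta(a_N)=N$ for infinitely many $N$. For these $N$,
\[
\Im\Lambda=\sqrt{N/2}\;\Im e_N(c,4imc)=o(c).
\]
But $\Im\Lambda=2mc+\Im E(c)=2mc+o(c)$, which is a contradiction if $m\ne0$. So $\beta(a_N)\notin\Z$ for large $N$. Moreover $\Im\theta=-am/\tau\ne0$. By \eqref{nec} the mode is not polynomial.

(c) Let $m=0$ and $\beta=N$. Then $\eta=0$, and the actual value of $\varepsilon$ is real by Lemma~\ref{real}. The difference $\varepsilon-e_N(c,0)=\lambda-t+o(1)$ is real and continuous in $a$, and it changes sign. At a zero, $\beta=N$ solves \eqref{fix}, so $\beta(a)=N$. Finally $\theta-N=N(1-\tau)/(2\tau)$ is positive and $O(N^{-1/2})$, so $\theta\notin\Z$.
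\end{proof}

Theorems~\ref{count}(c) and \ref{cross}(c) show that both families of axisymmetric gravitational modes computed in \cite{CZ1,CZ2} are infinite for every $\ell\ge2$. Theorem~\ref{cross}(b) shows that, for each $m\neq0$, a search for confluent Heun polynomials misses infinitely many modes on the cut.

\end{document}
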